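\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A short computation of Lyubeznik numbers]{A short computation of the Lyubeznik numbers of nonsingular projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D45, 14F40}
\keywords{Lyubeznik numbers, local cohomology, Koszul complex, de Rham complex}

\begin{abstract}
We give a short proof of Switala's formulas for the Lyubeznik numbers of the cone over a nonsingular projective variety in characteristic zero. All of these numbers are read off from one long exact sequence, which is used once with the de Rham differential and once with the Koszul differential. The argument needs no spectral sequence and no theorem about $D$-modules, injective modules or formal schemes.
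\end{abstract}

\maketitle

\section{Introduction}

Suppose that $R$ is a regular local ring of dimension $N$ containing its residue field $k$, and that $A=R/I$. Lyubeznik \cite{dmodules} showed that the Bass numbers $\lambda_{i,j}(A)=\dim_k\Ext^i_R(k,H^{N-j}_I(R))$ are invariants of $A$. When $A$ comes from the vertex of a cone over a projective variety $V$, he asked whether they are invariants of $V$ \cite[p.~133]{survey}. This is so in positive characteristic \cite{zhang2}. In characteristic zero they can change with the embedding \cite{rsw}, even for irreducible $V$ \cite{wang}. For nonsingular $V$, however, Switala \cite{switala} expressed them through the Betti numbers of $V$, building on work of Ogus \cite{ogus} and of Garc\'ia L\'opez and Sabbah \cite{garcia}. Our purpose is to give a simpler proof of his theorem.

The computations in \cite{garcia}, \cite{blickle} and \cite{rsw} go through the Riemann--Hilbert correspondence. Switala's proof combines Lyubeznik's bound on injective dimension, Matlis duality, Ogus's theorem on formal completions and Hartshorne's local de Rham cohomology, and it quotes Claims \eqref{claim:4} and \eqref{claim:5} below from \cite{garcia}. The most economical earlier route that we know is to combine Lyubeznik--Singh--Walther \cite[Theorem 3.1]{lsw} or Hartshorne--Polini \cite[Theorem 4.8]{hp} with Blickle--Bondu \cite[\S 2.1]{blickle}. It rests on the theorem that a $D$-module supported at the maximal ideal $\mathfrak m$ is a direct sum of copies of the injective hull $E$ of $k$. One then identifies $\lambda_{i,j}$ with the number of copies of $E$ in $H^i_{\mathfrak m}(H^{N-j}_I(R))$, computes the de Rham cohomology of $E$, and analyzes two spectral sequences.

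We replace all of those steps by Cartan's homotopy formula and one exact sequence. The Koszul and de Rham complexes of a local cohomology module have the same terms, and Cartan's formula reduces both to their common part of weight zero. For a module supported at $\mathfrak m$ this part has only one term, so the choice of differential does not matter. What we keep from the earlier proofs is their topological ending: we pass to the complement of the cone as in \cite{lsw}, and we finish with a Gysin sequence and the hard Lefschetz theorem as in \cite{switala} and \cite{hp}.

Our notation is as follows. The field $k$ has characteristic zero, and $V\subset\mathbb P^n_k$ is a nonsingular projective variety of pure dimension $r$, not necessarily connected. We put
\[
S=k[x_0,\ldots,x_n],\qquad \mathfrak m=(x_0,\ldots,x_n),\qquad N=n+1,\qquad c=n-r.
\]
From now on $I\subset S$ is a homogeneous ideal defining $V$, and $A=(S/I)_{\mathfrak m}$. Local cohomology sees only the radical of $I$, so we take $I$ radical. A module killed by $\mathfrak m$ is unchanged by localization at $\mathfrak m$, and hence
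\[
\lambda_{i,j}=\lambda_{i,j}(A)=\dim_k\Ext^i_S(k,H^{N-j}_I(S)).
\]

\begin{maintheorem}\label{thm:main}
\cite[Main Theorem 1.2]{switala} Let $r\geq 1$, and let $\beta_j$ be the dimension of the algebraic de Rham cohomology space $H^j_{dR}(V)$, with $\beta_{-1}=0$. Then:
\begin{enumerate}
\item\label{claim:1} $\lambda_{i,j}=0$ for $i>0$ and $j\leq r$;
\item\label{claim:2} $\lambda_{0,0}=0$ and $\lambda_{0,1}=\beta_0-1$;
\item\label{claim:3} $\lambda_{0,j}=\beta_{j-1}-\beta_{j-3}$ for $2\leq j\leq r$;
\item\label{claim:4} $\lambda_{0,r+1}=\lambda_{1,r+1}=0$;
\item\label{claim:5} $\lambda_{\ell,r+1}=\lambda_{0,r+2-\ell}$ for $2\leq\ell\leq r$.
\end{enumerate}
\end{maintheorem}

We have made explicit the ranges that are understood in \cite{switala}; for a curve, $\lambda_{0,2}$ falls under Claim \eqref{claim:4}. The proof also gives the rest of the table: $\lambda_{r+1,r+1}=\beta_0$ (cf.\ \cite[Theorem 2.7]{zhang}), and $\lambda_{i,j}=0$ when $i$ or $j$ exceeds $r+1$. For $r=0$ it shows that the only nonzero number is $\lambda_{1,1}=1$. In particular:

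\begin{corollary}
In characteristic zero, all projective embeddings of a nonsingular projective variety give the same Lyubeznik numbers.
\end{corollary}

The variety $V$ is defined over a finitely generated subfield of $k$, and such a field embeds in $\mathbb C$. Nonsingularity and pure dimension are unaffected by field extension. So are $\lambda_{i,j}$ and $\beta_j$, because \v Cech, Koszul and de Rham complexes commute with it. We therefore assume that $k=\mathbb C$.

Section 2 introduces the two complexes and proves Claim \eqref{claim:1}. Section 3 constructs the exact sequence and applies it to the de Rham complex, and Section 4 applies it to the Koszul complex. Beyond basic commutative and homological algebra, we use only the four classical results recalled in Theorem \ref{thm:classical}.

\section{Proof of Claim \eqref{claim:1}}

We begin with a standard observation.

\begin{lemma}\label{lem:support}
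The module $H^q_I(S)$ is zero for $q<c$ and is $\mathfrak m$-torsion for $q>c$.
\end{lemma}

\begin{proof}
The ideal $I$ has height $c$, so it contains a regular sequence of length $c$. This gives the first assertion. Away from its vertex, the cone over $V$ is smooth of codimension $c$. Thus for a prime $\mathfrak p\neq\mathfrak m$ the ideal $IS_{\mathfrak p}$ is either the unit ideal or generated by $c$ elements, and $H^q_I(S)_{\mathfrak p}=0$ for $q>c$.
\end{proof}

Following Ma and Zhang \cite{mazhang}, call a graded $S$-module $M$ \textit{Eulerian} if it is equipped with commuting $k$-linear operators $\partial_0,\ldots,\partial_n$ of degree $-1$ such that $\partial_ix_j-x_j\partial_i=\delta_{ij}$ and $\sum_i x_i\partial_i$ acts on each $M_e$ as multiplication by $e$. Maps of Eulerian modules are required to preserve degrees and to commute with the $x_i$ and $\partial_i$. By Euler's formula, $S_f$ is Eulerian for homogeneous $f$. Choose homogeneous generators $f_1,\ldots,f_s$ of $I$. The \v Cech complex
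\[
C:\qquad S\longrightarrow\bigoplus_a S_{f_a}\longrightarrow\bigoplus_{a<b}S_{f_af_b}\longrightarrow\cdots\qquad(C^0=S)
\]
is then a complex of Eulerian modules, so its cohomology modules $H^q_I(S)$ are Eulerian.

Let $\Lambda$ be the exterior algebra over $k$ on $dx_0,\ldots,dx_n$. Write $\epsilon_i$ for left multiplication by $dx_i$ and $\iota_i$ for contraction with $\partial/\partial x_i$. For an Eulerian module $M$, the space $M\otimes_k\Lambda$ has two differentials,
\[
d=\sum_i\partial_i\epsilon_i\qquad\text{and}\qquad\iota=\sum_i x_i\iota_i.
\]
With $d$ it is the de Rham complex of $M$. With $\iota$ it is the Koszul complex, whose homology at $M\otimes\Lambda^{N-i}$ is $\Ext^i_S(k,M)$. We give $M_e\otimes\Lambda^p$ the \textit{weight} $e+p$; both differentials preserve weights.

The conclusions of the next lemma are known: see \cite[Theorem 3.1]{puth} and \cite[\S 5]{puthsingh} for (a), and \cite{mazhang} for (b). Cartan's formula yields them all at once.

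\begin{lemma}\label{lem:cartan}
Let $M$ be an Eulerian module.
\begin{enumerate}
\item[(a)] In every nonzero weight, $M\otimes\Lambda$ is exact both for $d$ and for $\iota$.
\item[(b)] If $M$ is $\mathfrak m$-torsion, then $M_e=0$ for $e>-N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\epsilon_i\iota_j+\iota_j\epsilon_i=\delta_{ij}$, on $M_e\otimes\Lambda^p$ we have
\[
d\iota+\iota d=\sum_{i,j}x_j\partial_i(\epsilon_i\iota_j+\iota_j\epsilon_i)+\sum_i\epsilon_i\iota_i=e+p.
\]
So in nonzero weight each differential, divided by the weight, is a contracting homotopy for the other. This proves (a). The kernel of $\iota$ on $M\otimes\Lambda^N$ is $(0:_M\mathfrak m)\otimes\Lambda^N$, so (a) places the socle of $M$ in degree $-N$. If $M$ is $\mathfrak m$-torsion, every nonzero homogeneous element has a nonzero monomial multiple in the socle, and (b) follows.
\end{proof}

Denote the weight zero parts of the two complexes by
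\begin{align*}
D(M)&:\quad M_0\xrightarrow{\ d\ }M_{-1}\otimes\Lambda^1\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }M_{-N}\otimes\Lambda^N
&&\text{in degrees }-N,\ldots,0,\\
K(M)&:\quad M_{-N}\otimes\Lambda^N\xrightarrow{\ \iota\ }\cdots\xrightarrow{\ \iota\ }M_{-1}\otimes\Lambda^1\xrightarrow{\ \iota\ }M_0
&&\text{in degrees }0,\ldots,N.
\end{align*}
In both, the term $M_{-N}\otimes\Lambda^N\simeq M_{-N}$ sits in degree zero. By Lemma \ref{lem:cartan}(a),
\begin{equation}\label{eq:ext}
\Ext^i_S(k,M)\simeq H^i(K(M)).
\end{equation}

Set $W^q=H^q_I(S)_{-N}$ for $q>c$, and $W^q=0$ for $q\leq c$. If $j\leq r$, then $N-j>c$, and Lemmas \ref{lem:support} and \ref{lem:cartan}(b) show that $K(H^{N-j}_I(S))$ consists of the single term $W^{N-j}$ in degree zero. Therefore
\begin{equation}\label{eq:socle}
\lambda_{0,j}=\dim W^{N-j}\qquad(j\leq r),
\end{equation}
and $\lambda_{i,j}=0$ for $i>0$ and $j\leq r$. This is Claim \eqref{claim:1}.\qed

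\section{Proofs of Claims \eqref{claim:2} and \eqref{claim:3}}

Let $F$ stand for either $D$ or $K$. A bounded complex $X$ of Eulerian modules gives a double complex with rows $F(X^q)$ and columns $X_{-p}\otimes\Lambda^p$, and we write $F(X)$ for its total complex. Recall that a bounded double complex with exact rows, or with exact columns, has an exact total complex. Applied to mapping cones, this shows that $F$ preserves quasi-isomorphisms.

\begin{lemma}\label{lem:sequence}
For $F=D$ and for $F=K$ there is a long exact sequence
\[
\cdots\to H^{q-c}(F(H^c_I(S)))\to H^q(F(C))\to W^q\to H^{q+1-c}(F(H^c_I(S)))\to\cdots.
\]
\end{lemma}

\begin{proof}
Let $B\subset C$ be the subcomplex $C^0\to\cdots\to C^{c-1}\to Z^c$, where $Z^c$ is the module of cocycles, and let $Q=C/B$. We take the cohomology sequence of
\[
0\to F(B)\to F(C)\to F(Q)\to 0.
\]
By Lemma \ref{lem:support}, the natural map $B\to H^c_I(S)[-c]$ is a quasi-isomorphism, so $H^q(F(B))\simeq H^{q-c}(F(H^c_I(S)))$.

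The module $H^q(Q)$ is $H^q_I(S)$ for $q>c$ and is zero otherwise. By Lemmas \ref{lem:support} and \ref{lem:cartan}(b), the columns $Q_{-p}\otimes\Lambda^p$ with $p<N$ are therefore exact. The remaining column, $Q_{-N}$, is a subcomplex of $D(Q)$ and a quotient complex of $K(Q)$. In either case $H^q(F(Q))\simeq H^q(Q)_{-N}=W^q$.
\end{proof}

We now state the results to be quoted. Cohomology of a topological space is singular cohomology with complex coefficients, and $\widetilde H$ is reduced cohomology.

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Comparison theorem \cite[Theorem $1'$]{grothendieck})} For a smooth complex variety $U$, one has $H^i_{dR}(U)\simeq H^i(U)$.
\item[(b)] \textup{(Alexander duality \cite[\S 3.3]{hatcher})} If $L$ is a nonempty compact submanifold of an $m$-sphere $\Sigma$, then $\dim H^{m-j}(\Sigma\setminus L)=\dim\widetilde H^{j-1}(L)$ for all integers $j<m$.
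\item[(c)] \textup{(Gysin sequence \cite[\S 4.D]{hatcher})} An oriented circle bundle $L\to V$ gives exact sequences
\[
H^{j-3}(V)\to H^{j-1}(V)\to H^{j-1}(L)\to H^{j-2}(V)\to H^j(V),
\]
whose first and last maps are cup product with the Euler class.
\item[(d)] \textup{(Hard Lefschetz theorem \cite[p.~122]{griffiths})} If $V$ is a nonsingular complex projective variety of pure dimension $r$ with hyperplane class $\zeta$, then $\zeta^{r-i}\colon H^i(V)\to H^{2r-i}(V)$ is bijective for $i\leq r$. In particular, $\zeta\colon H^i(V)\to H^{i+2}(V)$ is injective for $i<r$.
\end{enumerate}
\end{theorem}

Fix an integer $j\leq r$ and put $q=N-j>c$. The complex $D(H^c_I(S))$ has no terms of positive degree, so Lemma \ref{lem:sequence} gives $W^q\simeq H^q(D(C))$. Let $T$ be the total complex of $(C\otimes\Lambda,d)$, taken in all weights and with its usual grading, so that $C^a\otimes\Lambda^p$ has degree $a+p$. In nonzero weights its rows are exact by Lemma \ref{lem:cartan}(a). Hence $H^q(D(C))\simeq H^{N+q}(T)$.

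Let $Y\subset\mathbb C^N$ be the cone over $V$, and let $U=\mathbb C^N\setminus Y$. The rows $C^a\otimes\Lambda$ with $a\geq 1$ form a subcomplex of $T$. It is the \v Cech--de Rham complex of the affine open cover $\{f_b\neq 0\}$ of $U$, with degrees raised by one. The quotient $S\otimes\Lambda$ has cohomology only in degree zero, since its part of weight zero is $k$. As $N+q\geq 2$, we obtain
\[
W^{N-j}\simeq H^{N+q}(T)\simeq H^{N+q-1}_{dR}(U)=H^{2n+1-j}_{dR}(U).
\]
Let $\Sigma\subset\mathbb C^N$ be the unit sphere, of dimension $2n+1$, and let $L=Y\cap\Sigma$. Radial projection is a homotopy equivalence $U\to\Sigma\setminus L$. Parts (a) and (b) of Theorem \ref{thm:classical}, together with \eqref{eq:socle}, now give
\begin{equation}\label{eq:link}
\lambda_{0,j}=\dim W^{N-j}=\dim\widetilde H^{j-1}(L)\qquad(j\leq r).
\end{equation}

The manifold $L$ is the unit circle bundle of $\mathcal O_V(-1)$, whose Euler class is $-\zeta$, and $\dim H^i(V)=\beta_i$ by part (a). Thus $L$ is nonempty with $\beta_0$ connected components, and the cases $j=0,1$ of \eqref{eq:link} are Claim \eqref{claim:2}. For $2\leq j\leq r$, the first and last maps in part (c) are injective by part (d). Hence $\dim H^{j-1}(L)=\beta_{j-1}-\beta_{j-3}$, which is Claim \eqref{claim:3}.\qed

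\medskip

The appeal to part (d) cannot be avoided. By \eqref{eq:link} and part (c), $\lambda_{0,j}$ exceeds $\beta_{j-1}-\beta_{j-3}$ by the sum of the dimensions of the two kernels, so Claim \eqref{claim:3} is equivalent to the injectivity that we used.

\section{Proofs of Claims \eqref{claim:4} and \eqref{claim:5}}

We now take $F=K$. If $f\in\mathfrak m$ is homogeneous, then $f$ acts on $\Ext^i_S(k,S_f)$ both as zero and invertibly, so $K(S_f)$ is exact by \eqref{eq:ext}. Thus every row of $K(C)$ is exact except $K(S)$, which is a single copy of $k$ in degree $N$. It follows that $H^q(K(C))$ is $k$ for $q=N$ and is zero otherwise. Lemma \ref{lem:sequence} and \eqref{eq:ext} give exact sequences
\begin{equation}\label{eq:last}
H^{q-1}(K(C))\to W^{q-1}\to\Ext^\ell_S(k,H^c_I(S))\to H^q(K(C))\to W^q,
\end{equation}
where $q=c+\ell$. The middle term has dimension $\lambda_{\ell,r+1}$.

If $\ell\leq r$, then $q<N$, and so $\lambda_{\ell,r+1}=\dim W^{c+\ell-1}$. For $\ell\leq 1$ this is zero by the definition of $W$, which proves Claim \eqref{claim:4}. For $2\leq\ell\leq r$ it equals $\lambda_{0,r+2-\ell}$ by \eqref{eq:socle}, which proves Claim \eqref{claim:5}.\qed

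\medskip

The same sequence completes the table. By \eqref{eq:link}, $W^q=0$ for $q\geq N$. So \eqref{eq:last} gives $\lambda_{\ell,r+1}=0$ for $\ell>r+1$, and $\lambda_{r+1,r+1}=1+\dim W^{N-1}$. This last number is $\beta_0$ if $r\geq 1$, by Claim \eqref{claim:2}. If $r=0$, the lemmas and the numbered formulas remain valid, and the number is $1$ because $N-1=c$. Finally, $\lambda_{i,j}=0$ for $j>r+1$ by Lemma \ref{lem:support}.

\end{document}
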